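# Local measures of dynamical quantum phase transitions in power-law spin chains: exact exponent and scaling function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real-local effective free energy $\lambda_M(t)$ is designed to reveal dynamical quantum phase transitions (DQPTs) from measurements on $M$ sites. For interacting chains with power-law couplings, the evidence that it does so has been numerical. We give a proof for couplings decaying as $r^{-\mu}$, $\mu>2$, in two regimes. One is a weak tail added to a nondegenerate short-range chain. The other is the pure power-law Ising chain, for every $\mu>2$, quenched from its ordered state to a strong field. We show that the cusps exist, that $\lambda_M$ stays within $O(1/M)$ of the global effective free energy even at a cusp, and that the critical exponent is exactly one. We also derive the scaling function. It contains an interference term that can prevent a collapse onto a single curve. Away from cusps, combining two window sizes reduces the error to $O(M^{1-\mu})$.

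## I. Introduction

A DQPT is a time at which the decay rate $\lambda(t)$ of the return probability of a quenched system is nonanalytic [1]. Since this probability is exponentially small in the system size, Halimeh, Trapin, Van Damme and Heyl [2] proposed to measure the return of only $M$ adjacent spins. They solved the resulting rate $\lambda_M$ for the classical nearest-neighbor Ising chain and simulated it for power-law couplings. Their data collapses gave exponents $\alpha\approx1$–$1.1$ at regular cusps and, less conclusively, $1.2$–$1.3$ at anomalous ones. Some scaling functions looked quadratic and others linear.

The same observable was studied independently in short-range chains [3]. It has since been measured with cold atoms [4], treated for free fermions [5], and analyzed in terms of computational complexity [6]. For short-range chains, cusps are understood as crossings of transfer-matrix eigenvalues [7]. For interacting chains with power-law couplings they have been found numerically [8]. We know of no earlier proof, for such chains, that a cusp exists or that $\lambda_M$ tends to $\lambda$.

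The difficulty is that power-law couplings remove the spectral gap of the transfer operator. The equilibrium theory for $\mu>2$ [9] deals with a single phase and positive weights. A DQPT involves two competing phases and complex weights. We handle this with the lace expansion of Brydges and Spencer [10], closed by a self-consistent bound that needs no positivity. The resulting two-term asymptotics parallel the finite-size theory of first-order transitions [11].

Section II states the results. Section III reduces them to a criterion on transfer operators, and Sec. IV verifies that criterion. Section V discusses what remains open. The criterion is proved in Appendix A, and a lemma on dimers in Appendix B.

## II. Local quantities and main result

We consider translation-invariant chains with finite local dimension,
$$H=\sum_j v_0(j)+\sum_j\sum_{r\ge1}v_r(j,j+r),\qquad \|v_r\|=O(r^{-\mu}),\quad \mu>2,$$
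with every site initially in the state $\phi$. The main example is
$$H=-\sum_{m<n}J_{n-m}\,\sigma^x_m\sigma^x_n-h\sum_m\sigma^z_m. \tag{1}$$

Let $\mathcal L_N(t)$ be the Loschmidt amplitude on a ring of $N$ sites, keeping the terms with $r<N/2$. Let $P_M(t)$ be the probability, in the infinite chain, that $M$ consecutive sites are all found in $\phi$. Define
$$\lambda=-\limsup_{N\to\infty}\frac1N\ln|\mathcal L_N|^2,\qquad \lambda_M=-\frac1M\ln P_M .$$

For a nearest-neighbor chain, $\mathcal L_N=\sum_i\Lambda_i^N$, where the $\Lambda_i(t)$ are the eigenvalues of the transfer operator of Sec. III. Those of largest modulus are *leading*. We call the chain *nondegenerate* on a compact time interval $I$ if the leading eigenvalues are always nonzero and algebraically simple, and there is only one of them except at interior *crossings*, where two moduli cross with different slopes.

**Theorem.** Consider either of the following quenches.

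**(A)** $H=H_0+V$, where $H_0$ is a nearest-neighbor chain that is nondegenerate on $I$. The terms $v_r$ of $V$ have $\epsilon=\sum_{r\ge1}r\|v_r\|$ below a threshold that depends on $H_0$, $\phi$ and $I$. There is then exactly one critical time for each crossing of $H_0$, displaced by $O(\epsilon)$.

**(B)** $H$ is (1) with $J_r=r^{-\mu}$ for any $\mu>2$, $\phi$ is polarized along $x$, and $h\ge h_0(\mu)$. The interval is $|t-\pi/2h|\le c(\mu)h^{-3/2}$, and it contains exactly one critical time.

Let $M$ and $N$ run over multiples of an integer $\ell$, where $\ell=1$ in (A) and $\ell=\ell(\mu)$ in (B). Then the following hold.

**(i)** $\lambda$ is continuous on $I$ and real analytic except at the critical times. There its left slope $s_1$ exceeds its right slope $s_2$. Moreover,
$$\sup_{t\in I}|\lambda_M(t)-\lambda(t)|\le C/M .$$

**(ii)** At any noncritical time the upper limit defining $\lambda$ is a limit, and $P_M=Qe^{-M\lambda}[1+O(M^{2-\mu})]$ with $Q>0$. Hence
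$$2\lambda_{2M}-\lambda_M=\lambda+O(M^{1-\mu}). \tag{2}$$

**(iii)** At a critical time $t_c$, uniformly for bounded $x$,
$$M\big[\lambda_M(t_c+\tfrac xM)-\lambda(t_c)\big]=-\ln\Big\{Q_1e^{-s_1x}+Q_2e^{-s_2x}+2\,\mathrm{Re}\big[Q_{12}e^{i(\vartheta M+\vartheta'x)}\big]e^{-(s_1+s_2)x/2}\Big\}+o(1). \tag{3}$$
Here $Q_1,Q_2>0$, the constants $\vartheta,\vartheta'$ are real, and $\vartheta\ell\notin2\pi\mathbb Z$. In case (B), $s_1>0>s_2$, $Q_{12}\neq0$ and $\vartheta'\ne0$.

Finite-range $H_0$ are included in (A) by grouping sites.

**The exponent.** Suppose the cusp is a peak, $s_1>0>s_2$. By (i), $\lambda_M$ peaks at $t_{c,M}=t_c+O(1/M)$. The analysis of Ref. [2] plots $M|\lambda_M(t)-\lambda_M(t_{c,M})|$ against $M|t-t_{c,M}|^\alpha$. At a fixed nonzero abscissa, the ordinate diverges by (i) if $\alpha>1$, and vanishes by (3) if $\alpha<1$. So $\alpha=1$.

**The scaling function.** If in addition $Q_{12}=0$, centering (3) on its maximum gives
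$$M\big[\lambda_M(t_{c,M})-\lambda_M(t_{c,M}+\tfrac xM)\big]\longrightarrow\ln\frac{s_1e^{-s_2x}-s_2e^{-s_1x}}{s_1-s_2}. \tag{4}$$
This depends only on the two slopes. It is quadratic at small $x$ and linear at large $x$. For $s_1=-s_2=2$ it equals $\ln\cosh2x$, which reproduces the nearest-neighbor result $2x^2$ of Ref. [2]. In case (B), by contrast, the rescaled curves depend on $M$ through the phase $\vartheta M$ and do not converge to one function.

## III. Transfer operators for the real-local effective free energy

Write each two-body term as $\sum_\alpha c_\alpha U_\alpha\otimes U'_\alpha$ in a fixed unitary basis, and expand $e^{-iHt}$ in a Dyson series in these terms. An *event* on a pair of sites consists of a label $\alpha$ and a time $st$ with $s\in[0,1]$. Its weight is $-itc_\alpha\,ds$. A *history* is a finite set of events. The nonempty histories of a pair have total absolute weight $\exp(|t|\sum|c_\alpha|)-1$.

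With all histories fixed, the return amplitude is a product of site weights
$$w=\langle\phi|e^{-iv_0t(1-s_k)}U_k\cdots U_2\,e^{-iv_0t(s_2-s_1)}U_1e^{-iv_0ts_1}|\phi\rangle .$$

Group the sites into *cells* of length $\ell$. Some two-body terms are assigned to a cell, or to the *link* between adjacent cells. The others are merged into *bonds*, one for each pair of cells. A bond is *active* if its history is nonempty, and its *activity* is the total absolute weight of such histories.

Let $\nu$ be a finite reference measure on link histories. A cell acts on $L^2(\nu)$ as an integral operator $T[\eta]$. Its kernel is the amplitude of the cell, given its two link histories $\omega,\omega'$ and the events $\eta$ imposed by bonds, times the density of the weight of $\omega'$. We divide out a constant $\mathcal N>0$ and set
$$T=T[\emptyset],\qquad W_0=1,\qquad W_n=\int T[\eta_1]\cdots T[\eta_n].$$
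The integral runs over the histories of all bonds among the $n$ cells.

The two half-chains outside the window are treated exactly, in their interaction picture. Events on the left half-chain produce a time-ordered product of Heisenberg unitaries. Applied to $|\cdots\phi\phi\rangle$, this gives a unit vector $O_L$. As a function of the link history, multiplied by its density, $O_L$ is the kernel of an operator $B_L[\eta]$. The vector $O_R$ gives $B_R[\eta]$ in the same way, without the density. With $\|\cdot\|_2$ the Hilbert–Schmidt norm,
$$P_{n\ell}=\mathcal N^{2n}\|\Psi_n\|_2^2,\qquad \Psi_n=\int B_L[\eta_0]T[\eta_1]\cdots T[\eta_n]B_R[\eta_{n+1}],$$
$$|\mathcal L_{n\ell}|=\mathcal N^{n}|Z_n|,\qquad Z_n=\int\mathrm{Tr}\,T[\eta_1]\cdots T[\eta_n].$$
The first integral includes the bonds to and between the half-chains. The second includes the bonds that close the ring, and bonds of opposite sign that cancel the terms with $r\geq N/2$. We write $B_{L,R}=B_{L,R}[\emptyset]$.

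Let $t$ be an increasing affine function of a complex parameter $\xi$, $|\xi|<1$. Let $T^0$ be a compact operator of spectral radius one. Assume it has $p\in\{1,2\}$ eigenvalues of modulus one, each simple, with projections $P_a$. Our hypotheses are:

- **(H1)** $T[\eta]$ and the bond weights are holomorphic in $\xi$, and $B_{L,R}[\eta]$ are continuous in real $\xi$. All these operators have Hilbert–Schmidt norm at most $A$, where $A\ge1$.
- **(H2)** A bond of length $r$ has activity at most $u_r=O(r^{-\mu})$, with $\sum ru_r\le\beta$. Also $\|T-T^0\|\le\beta$ at $\xi=0$.
- **(H3)** $\|B_LP_aB_R\|_2\ge\gamma$ for real $|\xi|\le\delta$.
- **(H4)** If $p=2$, the two eigenvalues of $T$ near the unit circle obey $\partial_\xi\ln|\Lambda_2(T)/\Lambda_1(T)|\ge\gamma$ at $\xi=0$.

**Proposition.** Fix $T^0$, $A$ and $\gamma>0$. For every sufficiently small $\delta$ there is $\beta_0>0$ such that (H1)–(H4) with $\beta\le\beta_0$ imply (i), (ii) and (3) for real $|\xi|\le\delta$. There is no critical time if $p=1$. If $p=2$ there is exactly one, at $\xi_c=O(\beta)$, and
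$$s_a=-\tfrac2\ell\,\tfrac{d\xi}{dt}\,\mathrm{Re}\,\chi_a,\qquad \vartheta'=\tfrac1\ell\,\tfrac{d\xi}{dt}\,\mathrm{Im}(\chi_1-\chi_2),\qquad Q_{12}=\langle\Phi_2,\Phi_1\rangle,$$
where $\chi_a=\partial_\xi\ln\Lambda_a(T)|_{\xi=0}+O(\beta)$ and $\Phi_a=B_LP_aB_R+O(\beta)$.

## IV. Chains with power-law interactions

### A. Weak tails

We prove case (A). Take $\ell=1$. The terms of $H_0$ form the links and those of $V$ form the bonds. Fix $t_0\in I$ and put $\xi=t-t_0$.

Let $\nu$ give an event the weight $(|t_0|+1)|c_\alpha|\,ds$. All kernels are then bounded, which gives (H1). Let $\mathcal N$ be the spectral radius at $t_0$, and let $T^0=T|_{\xi=0}$. Then (H2) holds with $\beta=O(\epsilon)$, and (H4) is nondegeneracy.

For (H3), first take $V=0$ and $t=t_0$. The kernel of $T^{2m}$ is the return amplitude of an open chain of $2m$ sites with events at its two ends. By the Lieb–Robinson bound [12], the Heisenberg operators at either end differ by at most $C^m/m!$ from those of an isolated $m$-site chain. The same is true at the end of a half-infinite chain. The number of events has finite moments under $\nu$. Hence there is a unit vector $\Upsilon_m$, the backward-evolved state of the $2m$ sites, such that
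$$\mathrm{Tr}(T^{2m}P_a)=\langle\Upsilon_m,B_LP_aB_R\rangle+O(C^m/m!).$$
The left side has modulus one, so $B_LP_aB_R\ne0$.

Heisenberg operators depend norm-continuously on $t$ and on $V$ at $V=0$. Thus (H3) holds for small $\delta$ and $\epsilon$. The Proposition applies near each $t_0$, and finitely many such neighborhoods cover $I$. ∎

### B. Quenches from the paramagnetic phase

**Corollary.** In (1), let $\phi=\uparrow$, $J_1=1$ and $J_r=g\,r^{-\mu}$ for $r\ge2$. Fix any $h$. If $|h|<1$, let $t_k=(2k+1)\pi/(4\sqrt{1-h^2})$. Fix $t_{\max}$ different from every $t_k$, and let $|g|\sum_{r\ge2}r^{1-\mu}$ be small enough. Then the Theorem holds on $[0,t_{\max}]$. There is one critical time near each $t_k<t_{\max}$, none if $|h|\ge1$, and $Q_{12}=0$.

This includes the pure power law, $g=1$, at large $\mu$. Every peak then obeys (4).

*Proof.* For the nearest-neighbor part and even $N$, the free-fermion solution [1] is
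$$\mathcal L_N=\prod_{0<k<\pi}G(\cos k),\qquad G(c)=\cos2tE+i\,\frac{h-c}{E}\sin2tE,\qquad E^2=1+h^2-2hc,$$
with $k$ running over odd multiples of $\pi/N$. The function $G$ is entire of order at most $1/2$. So $G(c)=\Lambda^2\prod_j(1+z_j^2-2z_jc)$ with $|z_j|\le1$ and $\sum|z_j|<\infty$, and
$$\mathcal L_N=\Lambda^N\prod_j(1+z_j^N).$$
Power sums determine the nonzero spectrum with multiplicities. The squared transfer eigenvalues are therefore $\Lambda^2\prod_{j\in S}z_j^2$, with $S$ any finite set.

Now $|z_j|=1$ exactly when the corresponding zero of $G$ lies in $[-1,1]$. This requires $|h|<1$, $c=h$ and $t=t_k$. That zero is simple, and its velocity $dc/dt=2(1-h^2)/(2th-i)$ is not real. So exactly one $z_j$ reaches the unit circle, it has $z_j^2\ne1$, and it crosses transversally. The chain is thus nondegenerate.

Let $\mathcal P$ multiply a link history $\omega$ by $(-1)^{|\omega|}$. Inserting $\mathcal P$ in the trace reverses one coupling, which changes $k$ to even multiples of $\pi/N$. The result is an $N$-independent nonzero constant times $\Lambda^N\prod_j(1-z_j^N)$. Hence the two crossing eigenvectors have opposite parity under $\mathcal P$.

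Restore the tail. Site weights vanish for odd numbers of events, so $W_n$ commutes with $\mathcal P$. So do the rank-one operators $R_a$ of (A6). Being close to $P_a$, they keep its parity. For the same reason the blocks $L_i$ of (A2) satisfy $\big(\prod_{j\le0}\sigma^z_j\big)L_i=L_i\mathcal P$. By (A8), $\Phi_1$ and $\Phi_2$ have opposite spin-flip parity and are orthogonal. ∎

### C. Quenches from the ordered phase

We prove case (B). The tail is now not small. We use instead that the strong-field limit is a dimer model with positive weights.

**The strong-field limit.** Put $ht=\pi/2+\xi/(\ell\sqrt h)$ and $\zeta=e^{i\pi/4}h^{-1/2}$. An event has weight $\zeta^2\,ht\,J_r\,ds$. Move one factor $\zeta$ to each of its endpoints, and extract one factor $\zeta$ from every site of the window or ring. A site with $k$ events then has weight $\zeta^{k-1}w$.

We have $w=\cos ht$ for $k=0$, and $w=\cos[ht(1-2s)]$ for $k=1$. So, uniformly as $h\to\infty$,
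$$\zeta^{k-1}w\to\begin{cases}z=-e^{-i\pi/4}\,\xi/\ell,&k=0,\\ \sin\pi s,&k=1,\\ 0,&k\ge2.\end{cases}$$
This is a monomer–dimer model. Monomers have weight $z$, and dimers have weight $d_r=\frac\pi2J_r\int_0^1\sin^2\pi s\,ds=\frac\pi4J_r$.

Let $D_n[X]$ be the total weight of the perfect matchings of $[1,n]\setminus X$, and $D_n=D_n[\emptyset]$. Appendix B provides constants $\varrho,c_0>0$ and a function $l\ge0$ with $l(\emptyset)>0$, such that
$$D_n[X]\le\varrho^{\,n-|X|},\qquad D_n\ge c_0\varrho^{\,n}\quad(n\text{ even}), \tag{5}$$
$$\varrho^{-n}D_n[X\cup X']-\big[1+(-1)^{n+|X|+|X'|}\big]\,l(X)\,l(X')\to0. \tag{6}$$
In (6), $X$ and $X'$ are held at fixed distances from the left and right ends as $n\to\infty$.

**Uniform bounds.** Take long cells. Each link carries all pairs between its two cells, and all longer pairs form the bonds. Let $K_0=\max(1,1/\varrho)$.

Let $\nu$ be the measure on histories of all pairs $m\le0<m'$ in which an event has weight $2K_0^2J_{m'-m}\,ds$. It does not depend on $\ell$, and it is finite because $\mu>2$. Kernels are set to zero on histories that reach more than $\ell$ sites from the link.

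Multiply the weight of each link or bond event by $K_0^2$, and compensate by a factor $K_0^{-1}$ at each endpoint. A link history then has density $(ht/2)^{|\omega|}$, of modulus at most one. Take $\mathcal N=(\varrho h^{-1/2})^\ell$.

At $h=\infty$, the amplitude of a cell vanishes if a site receives two imposed events. If the events lie on a set $X$ of distinct sites, it equals
$$\prod_{X}\sin\pi s\ \sum_{Y\cap X=\emptyset}z^{|Y|}D_\ell[X\cup Y].$$
By (5) its modulus is at most $\varrho^\ell K_0^{|X|}e^{1/\varrho}$. For fixed $\ell$ the limit $h\to\infty$ is uniform in the imposed events. So every kernel is bounded by $1+e^{1/\varrho}$ once $h$ is large. This gives (H1) with $A$ independent of $\ell$ and $h$.

Bonds have length $r\ge2$, and $u_r\le C\ell^{2-\mu}r^{-\mu}$. Thus $\sum ru_r\to0$ as $\ell\to\infty$.

**The reference operator.** Set $\xi=0$ and $h=\infty$. By (6) and dominated convergence, $T$ converges in Hilbert–Schmidt norm to $P_++P_-$ along even $\ell$, and to $P_+-P_-$ along odd $\ell$. Here
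$$P_\pm(\omega,\omega')=(\pm1)^{|\omega|+|\omega'|}f(\omega)f'(\omega'),\qquad f,f'\ge0,\qquad f(\emptyset)f'(\emptyset)=l(\emptyset)^2 .$$

A cell of length $\ell+\ell'$ is the product of cells of lengths $\ell$ and $\ell'$, up to histories whose measure vanishes as $\ell,\ell'\to\infty$. Using all four choices of parities gives $P_\pm^2=P_\pm$ and $P_+P_-=P_-P_+=0$. We take $\ell$ odd and $T^0=P_+-P_-$, whose nonzero eigenvalues $\pm1$ are simple. This gives (H2).

**Transversality.** At the same point, $\partial_\xi T=-e^{-i\pi/4}G_\ell$, where $G_\ell$ inserts one monomer and averages over its position. Its kernel is nonnegative and vanishes unless $|\omega|+|\omega'|$ is even. Placing the monomer on the odd sites and using (5) gives $G_\ell(\emptyset,\emptyset)\ge c_0^2/2\varrho$. Therefore
$$g_\ell:=\mathrm{Tr}(P_+G_\ell)=\mathrm{Tr}(P_-G_\ell)\ge \frac{l(\emptyset)^2c_0^2}{2\varrho},\qquad \partial_\xi\ln\Lambda_\pm=\mp e^{-i\pi/4}g_\ell+o(1).$$
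By holomorphy these derivatives are approached as $h\to\infty$. This gives (H4) with $\Lambda_1=\Lambda_+$.

**The boundary.** Each event on an outside site carries a factor $\zeta\to0$. So $B_LP_+B_R$ and $B_LP_-B_R$ both tend to $l(\emptyset)^2$ times the initial outside state. This gives (H3).

None of $T^0$, $A$, $\gamma$ depends on $\ell$ or $h$. We choose $\delta$ and $\beta$ small, then $\ell$ large, then $h$ large, and apply the Proposition. The derivatives above give $s_1>0>s_2$ and $\vartheta'\ne0$. Both $\Phi_a$ are close to the same nonzero vector, so $Q_{12}\ne0$. ∎

## V. Concluding discussion

In the two regimes treated, the real-local effective free energy provably reproduces the global one, with exponent exactly one at every cusp. Case (A) uses only the crossing of two simple eigenvalues. It therefore applies equally to regular and anomalous cusps of that kind. Equation (4) shows that quadratic and linear collapses can be two limits of one function.

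Equation (2) also lowers the cost of the measurement. A window of $M$ sites needs $e^{O(M)}$ repetitions. At a noncritical time, precision $\Delta$ therefore needs $\exp O(\Delta^{-1/(\mu-1)})$ repetitions, against $\exp O(1/\Delta)$ for $\lambda_M$ alone.

The thresholds on $\epsilon$ and $h$ are not explicit, and $\mu\le2$ is not covered. The Theorem therefore does not decide the particular quenches simulated in Ref. [2]. The interference term in (3) may explain why fitted exponents there deviate from one only for quenches from the ordered phase, but we have not shown this.

## Appendix A: Proof of the Proposition

Choose a closed ball $\mathcal U$ around $T^0$, and numbers $\theta<\rho_-<1$, such that the following hold for $S\in\mathcal U$.

- $S$ has $p$ separated simple eigenvalues $\Lambda_a(S)$ of modulus above $\rho_-$. They and their projections $P_a(S)$ are analytic in $S$, with bounded derivatives.
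- $\|P_a(S)-P_a\|\le\gamma/2A^2$.
- $\|S^n-\sum_a\Lambda_a(S)^nP_a(S)\|\le C\theta^n$ and $\|S^n\|\le C_0\max_a|\Lambda_a(S)|^n$, with $C_0\geq1$.

Fix $\delta$ so that, for small $\beta$, $T$ stays in the ball of half the radius for $|\xi|\le3\delta$, and the derivative in (H4) stays above $\gamma/2$ for real $|\xi|\le\delta$. Constants in $O(\beta)$ depend only on $T^0,A,\gamma,\delta$. Put $C_*=3C_0$ and $K=2C_*A/\rho_-$, and assume $e^{2K^2\beta}\le2$.

### 1. Pinned cells

A bond *meets* a cell if it ends on it or passes over it. The bonds meeting one cell have total activity at most $\sum(r+1)u_r\le2\beta$.

**Lemma 1.** Suppose $\kappa\ge\rho_-$ and $\|W_k\|\le C_*\kappa^k$ for $k\le n$. In $W_k$, $k\le n$, choose a set $X$ of *pinned* cells. Impose any further events on them, replace their operators by any others of norm at most $A$, and delete any bonds that meet $X$. The result has norm at most $C_*K^{|X|}\kappa^k$.

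*Proof.* We use induction on $k$. For $X=\emptyset$ this is the assumption. Otherwise, fix the set $\Gamma$ of active bonds that meet $X$, together with their histories.

What remains is a product of $|X|$ pinned operators and $|X|+1$ shorter, possibly empty, intervals. Inside those intervals all bonds are present, and at most $2|\Gamma|$ cells carry imposed events. By induction the product has norm at most $C_*^{|X|+1}A^{|X|}\kappa^{k-|X|}K^{2|\Gamma|}$. Summing over $\Gamma$ and its histories replaces $K^{2|\Gamma|}$ by at most $e^{2K^2\beta|X|}\le2^{|X|}$. ∎

### 2. Laces

An active bond *covers* the links between its endpoints. Let $\Sigma_k$ be the part of $W_k$ in which all $k-1$ inner links are covered, so that $\Sigma_1=T$. Cutting at uncovered links gives
$$\sum_{n\ge0}W_nz^n=F(z)^{-1},\qquad F(z)=1-zT-\Sigma(z),\qquad \Sigma(z)=\sum_{k\ge2}\Sigma_kz^k. \tag{A1}$$

Regard the half-chains as cells $0$ and $n+1$. The merged bond from a half-chain to a cell at distance $r$ has activity $u'_r\le2\sum_{r'\ge r}u_{r'}$. The bond between the two half-chains has activity $O(n^{2-\mu})$. Cutting at the first and last uncovered links gives
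$$\Psi_n=\sum_{i+j\le n}L_iW_{n-i-j}L'_j+\Xi_n. \tag{A2}$$
Here $L_0=B_L$ and $L'_0=B_R$, the blocks $L_i,L'_j$ do not depend on $n$, and $\Xi_n$ has no uncovered link.

**Lemma 2.** Under the assumption of Lemma 1,
$$\|\Sigma_k\|\le\sigma_k\kappa^k\ \ (2\le k\le n),\qquad \|L_k\|_2,\|L'_k\|_2\le\sigma'_k\kappa^k\ \ (1\le k\le n),\qquad\|\Xi_n\|_2=O(n^{2-\mu})\kappa^n .$$
The sequences $k\sigma_k$ and $\sigma'_k$ do not depend on $\kappa$ or $\xi$. They have sums $O(\beta)$, and their tails beyond $m$ are $O(m^{2-\mu})$.

*Proof.* Take a set of active bonds covering $[1,k]$, and put $e_0=1$. Let $e_i$ be the farthest right endpoint of an active bond that starts at or before $e_{i-1}$. Let $b_i$ be the leftmost start of an active bond ending at $e_i$. Stop when $e_q=k$. The bonds $(b_i,e_i)$ form the *lace*.

A set has a given lace exactly when it contains that lace and omits every bond $(b,e)$ for which, for some $i$,
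$$b\le e_{i-1},\ e>e_i\qquad\text{or}\qquad e=e_i,\ b<b_i .$$
Each such bond meets $e_i$. So we may pin the endpoints of the lace and apply Lemma 1. A lace with lengths $r_i$ contributes at most $C_*\kappa^k\prod_iK^2u_{r_i}$.

A lace is determined by its lengths and its overlaps $e_i-b_{i+1}$. Since $e_{i-1}<b_{i+1}\le e_i<e_{i+1}$, an overlap takes at most $\min(r_i,r_{i+1})$ values. Also
$$k\le2q\max_ir_i,\qquad \max_ir_i\prod_{i<q}\min(r_i,r_{i+1})\le\prod_ir_i .$$
Hence $\sum k\sigma_k\le C_*\sum_q2q(K^2\beta)^q=O(\beta)$. If $k>m$, some $r_i\ge m/q$. One factor $\beta$ is then replaced by $O((m/q)^{2-\mu})$, which gives the tail bound.

For $L_k$, start the lace at cell $0$. First fix the histories of the other allowed bonds at that cell, which costs a bounded factor. The first lace bond contributes $u'_{r_1}$, with $\sum u'_r\le2\beta$. Each later one contributes $r_iu_{r_i}$, including the choice of its overlap. The bounds follow as before, and $L'_k$ is the mirror image.

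For $\Xi_n$ the last bond contributes only $u'_{r_q}$, because its overlap is fixed by the total length. The constraint $\sum r_i>n$ gives $O(n^{2-\mu})$. The one-bond lace obeys the same bound. ∎

### 3. The renewal equation

For a power series $c(z)$, write $|c|_\kappa=\sum_k\|c_k\|\kappa^{-k}$.

**Lemma 3.** Let $\rho_-\le\kappa\le2A$, and let $\Sigma(z)$ be any series with $\|\Sigma_k\|\le\sigma_k\kappa^k$. For $S\in\mathcal U$, let $z_a(S)$ be the point of the disc $|z|\le1/\kappa$ nearest to $1/\Lambda_a(S)$. The equation
$$S=T+\sum_a z_a^{-1}\,\Sigma(z_a)\,P_a(S) \tag{A3}$$
has a unique solution $\tilde T=T+O(\beta)$ in $\mathcal U$. Write $\Lambda_a=\Lambda_a(\tilde T)$ and $\Pi_a=P_a(\tilde T)$.

(a) If $|\Lambda_a|\ge\kappa$, then $F(1/\Lambda_a)\Pi_a=0$.

(b) If all $|\Lambda_a|\le\kappa$, then $F^{-1}=(1-z\tilde T)^{-1}c(z)$ with $c(0)=1$ and $|c-1|_\kappa=O(\beta)$. The tail of $|c|_\kappa$ beyond degree $m$ is $O(m^{2-\mu})$, with a constant that may depend on the $\Lambda_a$.

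*Proof.* Since $\sum k\sigma_k=O(\beta)$, the sum in (A3) is $O(\beta)$ and has Lipschitz constant $O(\beta)$ in $S$. So (A3) is a contraction.

Write $F=1-z\tilde T-E(z)$, where $E(z)=\Sigma(z)-z(\tilde T-T)$. By (A3), $E(z_a)\Pi_a=0$. If $|\Lambda_a|\ge\kappa$, then $z_a=1/\Lambda_a$, and (a) follows.

For (b), write $E(z)\Pi_a=(z-z_a)E_a(z)$. Dividing term by term gives $|E_a|_\kappa=O(\beta)$, with a tail controlled by that of $k\sigma_k$. Then $F=(1-U)(1-z\tilde T)$, where
$$U=\sum_aE_a(z)\,\frac{z-z_a}{1-z\Lambda_a}+E(z)(1-z\tilde T)^{-1}\Big(1-\sum_a\Pi_a\Big).$$
With $y=z/z_a$ and $q=|\Lambda_a|/\kappa\le1$, the fraction equals $-z_a(1-y)/(1-qy)$. Its norm is at most $2/\kappa$, however close $q$ is to one. The last term has norm $O(\beta)$ because $\theta<\rho_-$.

Thus $|U|_\kappa=O(\beta)$ and $U(0)=0$, and we set $c=\sum_jU^j$. A product of $j$ factors has degree above $m$ only if one factor has degree above $m/j$. So $c$ inherits the tail bound. ∎

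### 4. The growth rate

Define
$$\rho_n=\max\big\{\rho_-,\ (\|W_k\|/C_*)^{1/k}:1\le k\le n\big\},\qquad \rho=\lim_n\rho_n .$$
Since $\|W_k\|\le(Ae^\beta)^k$, we have $\rho\le2A$. By construction, Lemmas 1–3 apply with $\kappa=\rho$. We claim that
$$\rho=\max_a|\Lambda_a|. \tag{A4}$$

The series (A1) converges for $|z|<1/\rho$, so $F$ is invertible there. Lemma 3(a) then excludes $|\Lambda_a|>\rho$.

For the reverse inequality, apply Lemma 3 with $\kappa=\rho_n$ and with $\Sigma$ truncated at degree $n$. Call the eigenvalues $\Lambda_a^{(n)}$. Suppose they all had modulus at most $\rho_n$. Then $\rho_n>\rho_-$, and part (b) would give $\|W_k\|\le2C_0\rho_n^k<C_*\rho_n^k$ for all $k\le n$. This contradicts the definition of $\rho_n$. Hence $\max_a|\Lambda^{(n)}_a|>\rho_n$.

By dominated convergence the contractions (A3) converge uniformly as $n\to\infty$. So $\Lambda_a^{(n)}\to\Lambda_a$, and (A4) follows.

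Lemma 3(b) now gives $W_n=\sum_k\tilde T^{\,n-k}c_k$. Uniformly in $\xi$, therefore,
$$W_n=\sum_a\Lambda_a^n\Pi_a+O(\beta\rho^n+\theta^n). \tag{A5}$$
At each fixed $\xi$ we also have
$$W_n=\sum_{a:\,|\Lambda_a|=\rho}\Lambda_a^nR_a+O(n^{2-\mu}\rho^n),\qquad R_a=\Pi_a\,c(1/\Lambda_a)=\Pi_a+O(\beta). \tag{A6}$$
Each $R_a$ has rank one.

### 5. The cusp and the uniform bound

Let $\xi'$ be a second complex parameter value, with $|\xi|,|\xi'|\le3\delta$. By Cauchy's estimate, the cell operators change by $O(|\xi'-\xi|)$ and the bond weights by $O(u_r|\xi'-\xi|)$. Expand $W_n(\xi')$ in these changes and pin the affected cells. Lemma 1 gives
$$\|W_n(\xi')\|\le C_*\rho(\xi)^ne^{Cn|\xi'-\xi|}.$$
So $\ln\rho$ is Lipschitz.

Cauchy's estimate on a disc of radius $\delta/k$ then gives $\|\partial_\xi\Sigma_k\|\le Ck\sigma_k\rho^k$ for $|\xi|\le2\delta$. Hence $\Sigma_k\rho^{-k}$ has Lipschitz constant $Ck\sigma_k$. By (A3), $\tilde T-T$ has Lipschitz constant $O(\beta)$, and so has $\ln\Lambda_a-\ln\Lambda_a(T)$.

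If $p=2$, it follows that $\ln|\Lambda_2/\Lambda_1|$ increases on the real interval with slope at least $\gamma/4$. It is $O(\beta)$ at $\xi=0$, so it has a unique zero $\xi_c=O(\beta)$.

The bonds of $\Psi_n$ that are not in $W_n$ have total activity $O(\beta)$. So do the bonds of $Z_n$ that are not in the inner $W_{n-2}$. Each pins at most two cells. Lemma 1 gives
$$\Psi_n=B_LW_nB_R+O(\beta\rho^n),\qquad Z_n=\mathrm{Tr}(T^2W_{n-2})+O(\beta\rho^n).$$
By (A5), up to errors $O(\beta\rho^n+\theta^n)$,
$$\Psi_n=\sum_a\Lambda_a^nB_L\Pi_aB_R,\qquad Z_n=\sum_a\Lambda_a^n, \tag{A7}$$
and (H3) gives $\|B_L\Pi_aB_R\|_2\ge\gamma/2$.

For $p=2$, the combinations $\Psi_{n+1}-\Lambda_b\Psi_n$ and $Z_{n+1}-\Lambda_bZ_n$ isolate either term. In all cases, both $\|\Psi_n\|_2+\|\Psi_{n+1}\|_2$ and $|Z_n|+|Z_{n+1}|$ lie between constant multiples of $\rho^n$ for large $n$. The second fact gives
$$\lambda=-\tfrac2\ell\ln(\mathcal N\rho).$$
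Since $P_M$ is nonincreasing in $M$, the first shows that $P_Me^{M\lambda}$ is bounded above and below, uniformly in real $\xi$. This is the bound in (i).

On the open set of complex $\xi$ where only one $\Lambda_a$ has modulus $\rho$, (A7) gives $Z_n=\Lambda_a^n[1+O(\beta)+o(1)]$ locally uniformly. So $n^{-1}\ln|Z_n|$ converges to $\ln\rho$. As a locally uniform limit of harmonic functions, $\ln\rho$ is real analytic there.

At a real point of this set, insert (A6) into (A2) and use Lemma 2. This gives $\Psi_n=\Lambda_a^n[\Phi_a+O(n^{2-\mu})]$, with
$$\Phi_a=\Big(\sum_iL_i\Lambda_a^{-i}\Big)R_a\Big(\sum_jL'_j\Lambda_a^{-j}\Big)=B_L\Pi_aB_R+O(\beta)\ne0. \tag{A8}$$
Statement (ii) follows.

### 6. The scaling window

Let $\xi=\xi_c+y/n$ with $y$ real and bounded. Quantities without an argument are taken at $\xi_c$. For $1\le k\le n$ put $\Delta_k=\Sigma_k(\xi)-\Sigma_k$. By the derivative bound above, $n\|\Delta_k\|\rho^{-k}$ is dominated by a summable sequence. Also $n\Delta_k\to y\,\partial_\xi\Sigma_k$.

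Take $m=n-O(1)$ with $m\le n$, and expand (A1) in $\Delta$. The term of order $j$ is
$$\sum W_{m_0}\Delta_{k_1}W_{m_1}\cdots\Delta_{k_j}W_{m_j},\qquad \sum m_i+\sum k_i=m .$$
Its norm is at most $C^{j+1}\rho^m\binom mj n^{-j}\le C^{j+1}\rho^m/j!$. So we may take $n\to\infty$ term by term, and at fixed $k_i$.

Tuples with some $m_i$ bounded form a vanishing fraction, so each $W_{m_i}$ may be replaced by the main term of (A6). A product containing both $\Lambda_1$ and $\Lambda_2$ includes a bounded geometric sum and is $O(\rho^m/n)$. In the remaining products use $R_aXR_a=\mathrm{Tr}(R_aX)R_a$. Summing over $j$ gives
$$W_m(\xi)=\sum_a\Lambda_a^me^{\chi_ay}R_a+o(\rho^n),\qquad \chi_a=\sum_{k\ge1}\Lambda_a^{-k}\,\mathrm{Tr}(R_a\,\partial_\xi\Sigma_k). \tag{A9}$$
The terms with $k\ge2$ are $O(\beta)$, so $\chi_a=\partial_\xi\ln\Lambda_a(T)|_{\xi=0}+O(\beta)$. In particular $\mathrm{Re}\,\chi_2>\mathrm{Re}\,\chi_1$.

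By (A5), $\|W_n(\xi)\|$ is comparable to $\rho(\xi)^n$. Comparing with (A9) gives, for large $n$,
$$n\ln\frac{\rho(\xi_c+y/n)}{\rho(\xi_c)}=\max_a(y\,\mathrm{Re}\,\chi_a)+O(1),$$
where the $O(1)$ bound does not depend on $y$. Divide by $y$, let $n\to\infty$ and then $|y|\to\infty$, and use that $\ln\rho$ is Lipschitz. The left and right derivatives of $\ln\rho$ at $\xi_c$ are therefore $\mathrm{Re}\,\chi_1$ and $\mathrm{Re}\,\chi_2$. This completes (i).

Finally, insert (A9) into (A2). Dominated convergence gives
$$\Psi_n(\xi_c+y/n)=\sum_a\Lambda_a^ne^{\chi_ay}\Phi_a+o(\rho^n),$$
with $\Phi_a$ as in (A8). Since $\xi_c=O(\beta)$, we have $\Phi_a=B_LP_aB_R+O(\beta)$.

Take the squared norm and put $y=(x/\ell)\,d\xi/dt$. This yields (3), with $Q_a=\|\Phi_a\|_2^2$ and $e^{i\vartheta\ell}=\Lambda_1/\Lambda_2\ne1$. The argument of the logarithm stays away from zero by (i). ∎

## Appendix B: The long-range dimer model

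We prove (5) and (6).

Closing up the holes $X$ shortens every dimer, and $d_r$ is decreasing. Hence $D_n[X]\le D_{n-|X|}$. Also $D_{n+m}\ge D_nD_m$ and $D_n\le(\sum d_r)^{n/2}$. So $\varrho=\lim D_{2n}^{1/2n}$ exists in $(0,\infty)$, and $D_n\le\varrho^n$. This gives the first bound in (5).

For even $n$ and $m$, expand $D_{n+m}$ in the dimers that cross between the two parts. Their number $k$ is even, and $D_{n-k}\le d_1^{-k/2}D_n$. Thus
$$D_{n+m}\le c_0^{-1}D_nD_m,\qquad c_0=\exp\Big(-\sum_r rd_r/d_1\Big)>0 .$$
Submultiplicativity of $D_n/c_0$ gives the second bound.

Let $I_k$ be the weight of the matchings of $[1,k]$ in which every inner link is covered by a dimer. Then $D_n=\sum_kI_kD_{n-k}$. By (5), $\sum_kI_k\varrho^{-k}=1$. The renewal theorem [13] states that a renewal sequence with an aperiodic step distribution converges. Since $I_2>0$, $D_{2n}\varrho^{-2n}$ has a limit $D_*$, and $D_*\geq c_0$.

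With holes, cut at the first uncovered link to the right of $X$ and the last one to the left of $X'$:
$$D_n[X\cup X']=\sum_{i,j}I_i[X]\,D_{n-i-j}\,I_j[X']+I_n[X,X'].$$
The last term collects the matchings with no such cut. If $X$ or $X'$ is empty, we cut at that end of the interval, and the last term is absent.

Add $|X|$ sites on the left and match them to $X$, pairing the leftmost new site with $\max X$. The resulting matching covers every link. Doing the same on the right gives
$$I_i[X]\le C_XI_{i+|X|},\qquad I_n[X,X']\le C_XC_{X'}I_{n+|X|+|X'|}.$$
So $\sum_iI_i[X]\varrho^{-i}$ converges, and $I_n[X,X']\varrho^{-n}\to0$. Moreover $I_i[X]$ vanishes unless $i\equiv|X|\pmod2$. Dominated convergence now gives (6), with $l(X)=\sqrt{D_*/2}\,\sum_iI_i[X]\varrho^{-i}$. ∎
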